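# A short proof of the fractional zero forcing theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hogben, Palmowski, Roberson and Young defined two fractional forcing numbers by games on the blowups of a graph. They proved that one equals the skew zero forcing number and that the other is computed by a three-color game. Their proofs put minimum forcing sets into normal forms, one for each game. We prove both theorems by a single counting argument. It takes an arbitrary forcing process on the $r$-blowup, keeps at least a $1/r$ share of the forced vertices, and replays their forces in the original graph.

## 1. Definitions and results

Let $G=(V,E)$ be a finite simple graph with $n$ vertices, and let $r$ be a positive integer. The *blowup* $G^{(r)}$ replaces each vertex $v$ by a *cluster* $R_v$ of $r$ vertices. Write $\pi(x)=v$ for $x\in R_v$. Adjacency in $G^{(r)}$ is defined by

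$$x\sim y\quad\Longleftrightarrow\quad \pi(x)\sim\pi(y). \tag{1}$$

In particular, vertices in the same cluster have the same neighbors.

### The $r$-fold games on $G^{(r)}$

Each vertex is blue or white. A *white component* is a component of the subgraph induced by the white vertices. There are two games, with the following moves, called *forces*.

- **Standard.** A blue vertex with at most $r$ white neighbors may turn them all blue.
- **Positive semidefinite (PSD).** A blue vertex with at most $r$ neighbors in some white component may turn all those neighbors blue.

An initial blue set is *forcing* if some sequence of moves turns every vertex blue. The minimum sizes of forcing sets in the two games are $Z_{[r]}(G)$ and $Z^+_{[r]}(G)$. The *fractional forcing numbers* are

$$Z_f(G)=\inf_{r\ge1}\frac{Z_{[r]}(G)}{r},\qquad Z_f^+(G)=\inf_{r\ge1}\frac{Z^+_{[r]}(G)}{r}.$$

### The three-color games on $G$

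Each vertex is dark blue ("dark"), light blue ("light") or white. A *non-dark component* is a component of the subgraph induced by the light and white vertices. In a move $u\to w$, a dark or light vertex $u$ turns a non-dark neighbor $w$ dark, subject to the following condition.

- **Standard.** The vertex $w$ is the only non-dark neighbor of $u$.
- **PSD.** The vertex $w$ is the only neighbor of $u$ in the non-dark component containing $w$.

The initial sets $D$ of dark vertices and $L$ of light vertices form a *forcing pair* $(D,L)$ if some sequence of moves turns every vertex dark. The minimum of $|D|$ over forcing pairs is denoted by $Z^-(G)$ in the standard game and by $\hat Z_f^+(G)$ in the PSD game.

When minimizing $|D|$ we may take $L=V\setminus D$, so that every vertex is allowed to force. The standard game is then exactly skew zero forcing. Thus $Z^-(G)$ is the usual skew zero forcing number [6].

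### The theorem

**Theorem.** *For every graph $G$ on $n$ vertices and every $r\ge1$,*

$$rZ^-(G)\le Z_{[r]}(G)\le rZ^-(G)+n,$$

$$r\hat Z_f^+(G)\le Z^+_{[r]}(G)\le r\hat Z_f^+(G)+n.$$

*Consequently,*

$$Z_f(G)=Z^-(G)\qquad\text{and}\qquad Z_f^+(G)=\hat Z_f^+(G),$$

*and both infima are limits as $r\to\infty$.*

### Previous work

The two identities are the main results of Hogben, Palmowski, Roberson and Young [5, Theorems 3.18 and 2.19]. The inequalities also follow from their work. I know of no other proofs. The standard $r$-fold rule is the $r$-forcing rule of [1] applied to the blowup. The linear programming parameter called the fractional zero forcing number in [3] is a different invariant.

The proofs in [5] treat the two games separately.

- In the PSD game, forces are reordered ("backforcing"). Blue vertices of a minimum forcing set are then moved between clusters ("consolidation") until every cluster contains $0$, $1$ or $r$ of them. These normal forms are transferred between different blowups ("replication") to show that the number of full clusters stabilizes. That number is finally identified with $\hat Z_f^+(G)$.
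- In the standard game, backforcing is unavailable. A different consolidation gives a second normal form, with $0$, $1$, $r-1$ or $r$ blue vertices per cluster. Clusters with $r-1$ blue vertices are then paired with clusters that have one.

### What is new

The contribution is a direct proof of the lower bounds, which are the substantial half of the theorem. One argument covers both games and every $r$. It uses no normal form, no minimality of the forcing set, no reordering of forces, and no comparison between different blowups. It relies on no cited result. It also gives a decomposition of arbitrary forcing sets (Proposition 1) that does not appear in [5].

The easy construction for the upper bounds is the one in [5], and we verify it in full. Checking a list of forces through the order in which vertices are colored is a familiar device from the correspondence between forcing and Grundy domination [2, 4, 7].

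## 2. Proof of the theorem

We treat both games together. Words in [square brackets] apply only to the PSD game. Let $z$ be $Z^-(G)$ in the standard game and $\hat Z_f^+(G)$ in the PSD game.

### Lower bound

Let $B$ be any forcing set of $G^{(r)}$, and let $W$ be its complement. Fix a sequence of moves that colors all of $W$. Call the nonempty set colored by a single move a *batch*, and call a nonempty set $W_v=W\cap R_v$ a *fiber*. The batches partition $W$, and so do the fibers. All these sets have size at most $r$.

**Step 1. Some set $Y\subseteq W$ with $|Y|\ge |W|/r$ meets each batch and each fiber at most once.**

Consider the first move that colors a vertex of a fiber $W_v$. The vertices of $W_v$ have the same neighbors, so in the standard game this move colors them all. The same holds in the PSD game if they have a white neighbor at that time, since they then lie in one white component. If they have none, each remains a white component by itself until it is colored, so each is a batch by itself.

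Thus, whenever a batch and a fiber intersect, one contains the other. The inclusion-maximal sets among the batches and fibers therefore partition $W$. Call them *blocks*. Each has size at most $r$, so choosing one vertex from each block gives the required set $Y$.

**Step 2. If $Y\subseteq W$ meets each batch and each fiber at most once, then $(V\setminus\pi(Y),\,\pi(Y))$ is a forcing pair.**

List $Y$ as $y_1,\dots,y_m$ in the order in which its vertices turn blue, and let $x_j$ be the vertex that forces $y_j$. We claim that

$$\pi(x_1)\to\pi(y_1),\quad\dots,\quad\pi(x_m)\to\pi(y_m) \tag{2}$$

is a legal sequence of moves in $G$.

Before the $j$th move, the non-dark vertices are $\pi(y_j),\dots,\pi(y_m)$. Since $\pi$ is injective on $Y$, (1) shows that it maps the subgraph induced by $y_j,\dots,y_m$ isomorphically onto the non-dark subgraph. Also $\pi(x_j)\sim\pi(y_j)$.

If the move were illegal, then $x_j$ would be adjacent to some $y_k$ with $k>j$ [joined to $y_j$ by a path within $\{y_j,\dots,y_m\}$]. But $y_j,\dots,y_m$ are all white just before $x_j$ forces $y_j$. So $y_k$ would be in the same batch as $y_j$, a contradiction. This proves Step 2.

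Together, the two steps give

$$z\le n-|Y|\le n-\frac{|W|}{r}=\frac{|B|}{r}.$$

### Upper bound

Let $(D,L)$ be a forcing pair. Color blue all of $R_v$ for each $v\in D$, and one vertex of $R_v$ for each $v\in L$. We follow a successful sequence of moves in $G$, keeping the cluster of every dark vertex entirely blue.

Suppose the next move is $u\to w$. Since $u$ is dark or light, $R_u$ contains a blue vertex $x$. Let $y$ be a white vertex of $R_w$, if there is one. The map $\pi$ preserves adjacency and sends white vertices to non-dark vertices. Since $u\to w$ is legal, every white neighbor of $x$ [in the white component of $y$] therefore lies in $R_w$. There are at most $r$ such neighbors, so $x$ can force them, including $y$. Repeat until $R_w$ is entirely blue.

This yields a forcing set of size $r|D|+|L|$. Taking $|D|=z$ gives the upper bound $rz+n$.

Dividing both bounds by $r$ and letting $r\to\infty$ proves the remaining assertions. ∎

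## 3. Two by-products

The proof of the theorem is complete. The blocks also give finer information, and we keep the notation of the lower bound.

First, in either game, the proportions of blue vertices in the clusters of any forcing set are an average of $r$ solutions of the game on $G$.

**Proposition 1.** *For every forcing set $B$ of $G^{(r)}$, there are forcing pairs $(D_1,L_1),\dots,(D_r,L_r)$ of $G$ such that each vertex $v$ belongs to exactly $|B\cap R_v|$ of the sets $D_i$.*

*Proof.* Within each block, give the vertices distinct labels from $\{1,\dots,r\}$. Let $Y_i$ be the set of vertices labeled $i$. Step 2 applies to $Y_i$ and gives a forcing pair with $D_i=V\setminus\pi(Y_i)$. Exactly $|W_v|$ labels occur in $R_v$, so $v$ belongs to $r-|W_v|=|B\cap R_v|$ of the sets $D_i$. ∎

Second, we recover the exact value of $Z^+_{[r]}(G)$, which is implicit in the normal form of [5].

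**Proposition 2.** *For every $r\ge1$,*

$$Z^+_{[r]}(G)=\min\{\,r|D|+|L| : (D,L)\text{ is a PSD forcing pair}\,\}.$$

*Proof.* The construction for the upper bound gives "$\le$". For the converse, let $B$ be any PSD forcing set. Choose $Y$ as in Step 1, and let $P_y$ be the block containing $y\in Y$. Put

$$D=V\setminus\pi(Y),\qquad L=\{\pi(y):y\in Y,\ |P_y|<r\}.$$

Then

$$|B|=r|D|+\sum_{y\in Y}(r-|P_y|)\ge r|D|+|L|.$$

It remains to show that (2) is still legal with this smaller light set. Suppose $u=\pi(x_j)$ is not dark before the $j$th move. Then $u=\pi(y_k)$ for some $k>j$, and we must show that $u\in L$.

Until $x_j$ forces $y_j$, the vertices of $W_u$ have the white neighbor $y_j$. As in Step 1, the first earlier move meeting $W_u$, if there were one, would have colored all of $W_u$, including $y_k$. So no earlier move meets $W_u$. Hence $x_j\in B$ and $|W_u|<r$.

When $x_j$ forces $y_j$, all its white neighbors lie in one white component, since they are adjacent to $y_k$. The move therefore colors them all. Afterwards $y_k$ has no white neighbor, so its batch is $\{y_k\}$ and its block is $W_u$. Thus $u\in L$. ∎

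Let $\ell$ be the least $|L|$ among PSD forcing pairs with $|D|=\hat Z_f^+(G)$. A pair with more dark vertices has $r|D|+|L|\ge r\hat Z_f^+(G)+r$. Proposition 2 therefore gives

$$Z^+_{[r]}(G)=r\hat Z_f^+(G)+\ell\qquad\text{for all } r\ge\max\{1,\ell\}.$$

This includes the formula stated for $r\ge n$ in [5, Corollaries 2.15 and 2.20].
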